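\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[General bundles on arbitrary curves]{Brill-Noether theory of general vector bundles on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brill-Noether loci $W^p_n(\Ff)$ of sub-line bundles of a general stable bundle $\Ff$ of rank $r\geq 2$ on an arbitrary smooth curve $C$ of genus $g$. Let $p\leq r$, or let $p$ be arbitrary and $g<(r+1)(r+2)$. We prove that the loci $W^q_n(\Ff)$, $q\leq p$, have the expected dimension in all degrees if and only if $\dim W^q_e(C)\leq\rho(g,q,re)$ for all $e\geq1$ and $1\leq q\leq p$. We also compute $\dim W^1_n(\Ff)$ on every curve, and give a nearly sharp criterion for the injectivity of the Petri map.
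\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $C$ be a smooth, projective, complex curve of genus $g\geq2$. The variety $W^q_e(C)$ of line bundles of degree $e$ with at least $q+1$ sections has expected dimension
$$\rho(g,q,e):=g-(q+1)(g-e+q).$$
For general $C$ this expectation is correct, by Griffiths and Harris \cite{GH}, and all the Petri maps are injective, by Gieseker \cite{Gie}. A curve with the latter property is called a \emph{Petri curve}.

The same questions make sense after twisting by a vector bundle $\Ff$ of rank $r$ and degree $d$. One considers
$$W^p_n(\Ff):=\{[N]\in\Pic^n(C)\;|\;h^0(\Ff\otimes N^\vee)\geq p+1\}$$
and the \emph{Petri map}
$$\mu_N\colon H^0(\Ff\otimes N^\vee)\otimes H^0(\omega_C\otimes\Ff^\vee\otimes N)\to H^0(\omega_C).$$
For $r=2$, these loci parametrize linear systems of unisecant curves on a ruled surface.

Ghione \cite{Ghio} and Lazarsfeld \cite{Laz} proved the existence theorem in this setting. Hirschowitz \cite{Hir} proved that the loci of positive expected dimension are irreducible when $\Ff$ is general and $C$ is a Petri curve. Calabri, Ciliberto, Flamini and Miranda showed in \cite[Theorem 5.1]{CCFM} that $W^1_n(\Ff)$ has the expected dimension if $r=2$ and both $C$ and $\Ff$ are general. They conjectured that $\mu_N$ is then always injective. Teixidor i Bigas \cite{Te} proved this in every rank, again for general $C$. These results are collected in \cite[Theorem 2.1]{HHN}; for recent work where $N$ has higher rank, cf.\ \cite{HHN}, \cite{BPN}.

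The proofs in \cite{CCFM} and \cite{Te} degenerate the curve, so they do not tell on which curves the conclusions hold. Here we fix an \emph{arbitrary} curve $C$ and assume only that $\Ff$ is general. Our main result, Theorem \ref{thm:main}, replaces generality of $C$ by a necessary and sufficient condition. For $p\leq r$, the loci $W^q_n(\Ff)$ with $q\leq p$ have the expected dimension, for all $d$ and $n$, if and only if
\begin{equation}\label{eq:crit}
\dim W^q_e(C)\leq\rho(g,q,re)\qquad\text{for all } e\geq1 \text{ and } 1\leq q\leq p.
\end{equation}
This is the classical Brill-Noether inequality, with the degree on the right multiplied by the rank. If $g<(r+1)(r+2)$, the equivalence holds for every $p$.

In Theorem \ref{thm:W1} we compute $\dim W^1_n(\Ff)$ with no assumption on $C$. If $\gamma$ is the gonality of $C$, the conclusion of \cite[Theorem 5.1]{CCFM} turns out to hold in all degrees exactly when
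$$g+\dim W^1_\gamma(C)\leq 4\gamma-2.$$
Thus it holds on every curve of gonality at least $(g+3)/4$, which is about half the gonality of a general curve.

We then turn to smoothness. Let $p\leq r-1$, and consider the restrictions of the maps $\mu_N$ to spaces of at most $p+1$ sections. By Theorem \ref{thm:petri}:
\begin{enumerate}[(a)]
\item if they are injective in all degrees, then every $g^q_e$ on $C$ with $1\leq q\leq p$ has $\rho(g,q,re)\geq0$;
\item they are injective if every such $g^q_e$ has $\rho(g,q,(r-1)e)\geq0$.
\end{enumerate}
For $g\leq r^2+2r-1$, the condition in (b) with $p=r-1$ gives the injectivity of the whole of $\mu_N$. We also include a short proof that the theorem of \cite{Te} holds on every Petri curve (Proposition \ref{prop:petri}). This last fact may well be implicit in \cite{Hir}, which we know only through \cite{HHN}, and we claim no priority for it.

We have not been able to decide whether \eqref{eq:crit} is always sufficient when $p>r$ and $g\geq(r+1)(r+2)$ (cf.\ Remark \ref{rem:open}).

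Our method is to sort the twists of $\Ff$ by the subsheaf generated by their sections, a familiar device in higher rank Brill-Noether theory (cf.\ e.g.\ \cite{Su}, \cite{ABH}). The main point is a bound for the number of moduli of this subsheaf in terms of the classical Brill-Noether locus containing its determinant.

In \S\,\ref{S:Not} we fix notation and state the known results we use. The parameter counts are in \S\,\ref{S:Count}. They are applied to the dimension problem in \S\,\ref{S:BN} and to the Petri map in \S\,\ref{S:Petri}.

\section{Notation and preliminaries}\label{S:Not}

Throughout, $C$ is any smooth, irreducible, projective, complex curve of genus $g\geq2$, and $r\geq2$. We set $\dim\emptyset=-\infty$. For $q\geq1$, we let $\gamma_q$ be the least $e$ such that $W^q_e(C)\neq\emptyset$. Then $\gamma_q\geq q+1$, and $\gamma:=\gamma_1$ is the gonality.

The moduli space $U_C(r,d)$ of stable bundles of rank $r$ and degree $d$ is smooth and irreducible, of dimension $D:=r^2(g-1)+1$. It has an \'etale cover carrying a universal bundle, and every bundle is a specialization of stable ones (cf.\ \cite{NR}). If $\Ff$ is general, so is $\omega_C\otimes\Ff^\vee$. So is a general subsheaf of colength one of $\Ff$, because such inclusions form an irreducible stack which surjects onto the stacks of bundles of degree $d$ and $d-1$.

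Given $\Ff$ and $[N]\in\Pic^n(C)$, we always write
$$V:=\Ff\otimes N^\vee,\qquad V':=\omega_C\otimes V^\vee,\qquad x:=-\chi(V)=r(n+g-1)-d,$$
so that $h^0(V')=h^0(V)+x$. We put
$$\tau^p_n:=g-(p+1)(p+1+x).$$
The locus $W^p_n(\Ff)$ has the \emph{expected dimension} if it is empty for $\tau^p_n<0$, and of pure dimension $\min\{g,\tau^p_n\}$ otherwise. By stability, $h^0(V)h^1(V)=0$ outside a finite range of values of $n$. Hence $n$ may be fixed when proving statements about general $\Ff$.

\begin{theorem}\label{thm:known}
\begin{enumerate}[{\rm(i)}]
\item {\rm(\cite{Ghio}, \cite[(2.6)]{Laz})} For any $\Ff$, if $\tau^p_n\geq0$, then $W^p_n(\Ff)$ is not empty and all its components have dimension at least $\min\{g,\tau^p_n\}$.
\item {\rm(Clifford, Martens; cf.\ \cite[Ch.\ IV, \S\,5]{ACGH} and use Serre duality)} If $q\geq0$ and $g-e+q\geq1$, then $\dim W^q_e(C)\leq e-2q$.
\item {\rm(Fulton, Harris, Lazarsfeld \cite{FHL})} If $\dim W^q_e(C)\geq q+1$, then $W^q_{e-1}(C)$ is not empty, of dimension at least $\dim W^q_e(C)-(q+1)$.
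\end{enumerate}
\end{theorem}

By (i), $W^p_n(\Ff)$ has the expected dimension if and only if $\dim W^p_n(\Ff)\leq\tau^p_n$. Part (iii) will be used in the following form.

\begin{lemma}\label{lem:num}
Let $q\geq1$ and $u\geq0$, and let $W^{q+u}_e(C)$ be non-empty, of dimension $w$. Then
$$e\geq\gamma_q+u+\left\lfloor\frac{w}{q+1}\right\rfloor.$$
Consequently, if $c\geq0$ and $\alpha\geq\max\{\beta,(q+1)c\}$, then
$$\alpha e-\beta u-cw\geq\alpha\gamma_q-c\min\{w,q\}.$$
\end{lemma}

\begin{proof}
Subtracting a fixed effective divisor of degree $u$ embeds $W^{q+u}_e(C)$ in $W^q_{e-u}(C)$. Applying Theorem \ref{thm:known}(iii) $\lfloor w/(q+1)\rfloor$ times gives the first inequality. The second follows, since the remainder of $w$ modulo $q+1$ is at most $\min\{w,q\}$.
\end{proof}

The Petri map $\mu_N$ is the composition of the multiplication map
$$\widetilde\mu_V\colon H^0(V)\otimes H^0(V')\to H^0(V\otimes V')=H^0(\omega_C\otimes\End V)$$
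with the trace. Part (iii) of the next lemma compares the two maps. Its use of generic smoothness is modelled on \cite{Lau} and \cite{LazBNP}.

\begin{lemma}\label{lem:gen}
Let $[\Ff]\in U_C(r,d)$ be general.
\begin{enumerate}[{\rm(i)}]
\item If $Z\subset U_C(r,d-rn)$ is a given constructible set with $\dim Z\leq D-c$, then $\{[N]\;|\;[V]\in Z\}$ has dimension at most $g-c$.
\item If $p+1+x\geq1$, then $W^p_n(\Ff)\setminus W^{p+1}_n(\Ff)$ is dense in $W^p_n(\Ff)$.
\item For every $[N]\in\Pic^n(C)$, one has $\ker\mu_N=\ker\widetilde\mu_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This set is the fibre over $[\Ff]$ of the tensor product map
\begin{equation}\label{eq:tens}
Z\times\Pic^n(C)\to U_C(r,d).
\end{equation}

(ii) Let $V$ be any stable bundle with $h^0(V),h^1(V)>0$. A general subsheaf $V_1\subset V$ of colength one has $h^0(V_1)=h^0(V)-1$ and $h^1(V_1)=h^1(V)$. The bundles containing $V_1$ with colength one form an irreducible family which includes $V$. Its general member $V_2$ is stable. By Serre duality $h^1(V_2)=h^1(V_1)-1$, so $h^0(V_2)=h^0(V)-1$.

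Iterating, we see that the open set $\{h^0=p+1\}$ is dense in $Z=\{h^0\geq p+1\}\subset U_C(r,d-rn)$. Its preimage is therefore dense in the general fibre of \eqref{eq:tens}.

(iii) Partition $U_C(r,d-rn)$ into finitely many smooth, locally closed subvarieties $Z$ on which $h^0$ is constant. A general $[\Ff]$ is a regular value of all the corresponding maps \eqref{eq:tens}. Hence, if $Z$ is the piece containing $[V]$,
$$T_{[V]}Z+H^1(\Oc_C)\cdot{\rm id}_V=H^1(\End V).$$
All sections of $V$ deform along $Z$, so the image of $\widetilde\mu_V$ annihilates $T_{[V]}Z$ under Serre duality. A traceless element of this image also annihilates the second summand, so it is zero.
\end{proof}

\section{Globally generated subsheaves}\label{S:Count}

Let $A$ be a non-trivial, globally generated vector bundle on $C$, and let $M:=\det A$. The \emph{type} of $A$ consists of the integers
$$a:={\rm rk}\,A,\qquad e:=\deg A,\qquad k:=h^0(A),\qquad h:=h^0(M).$$
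We set $b:=k-a\geq1$ and $w:=\dim W^{h-1}_e(C)$. For a second bundle $A'$ we use the same letters with primes.

Since $C$ is a curve, $a-1$, respectively $a+1$, general sections of $A$ give exact sequences of bundles
\begin{equation}\label{eq:seq1}
0\to\Oc_C^{\,a-1}\to A\to M\to0,
\end{equation}
\begin{equation}\label{eq:seq2}
0\to M^\vee\to\Oc_C^{\,a+1}\to A\to0.
\end{equation}
From \eqref{eq:seq1} and the dual of \eqref{eq:seq2} we get
\begin{equation}\label{eq:h}
j:=h-b-1\geq0,\qquad\text{and}\qquad h\geq a+1\ \text{ if }\ h^0(A^\vee)=0.
\end{equation}

\begin{definition}\label{def:delta}
We attach to the type of $A$ the integer
$$\Delta(A):=re+1-w-(a+1)(h-k)=re-w-(a+1)j+a^2.$$
\end{definition}

If $M$ is special, Theorem \ref{thm:known}(ii) gives
\begin{equation}\label{eq:martens}
e\geq2(h-1)+w.
\end{equation}
If $M$ is non-special, then $w=g$ and $e=g+b+j$, so that
\begin{equation}\label{eq:nonsp}
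\Delta(A)=(r-1)g+rb+(r-a-1)j+a^2.
\end{equation}
In the latter case, $\Delta(A)>g$ whenever $a<r$.

\begin{proposition}\label{prop:count}
Fix $n$ and let $[\Ff]\in U_C(r,d)$ be general.
\begin{enumerate}[{\rm(a)}]
\item The set of $[N]$ such that $V$ has a subsheaf isomorphic to $\Oc_C^{\,k}$ has dimension at most $g-k(k+x)$. In particular, $\dim W^0_n(\Ff)\leq g-1-x$.
\item The set of $[N]$ such that $V$ has a non-trivial, globally generated subsheaf $A$ of a given type has dimension at most $g-\Delta(A)-ax$.
\item If $A\subset V$ and $A'\subset V'$ are non-trivial, globally generated subsheaves with $a+a'\leq r$, then
$$\Delta(A)+\Delta(A')+(a-a')x-h^0(A\otimes A')\leq g.$$
\end{enumerate}
\end{proposition}

\begin{proof}
By stability, only finitely many types occur. By Lemma \ref{lem:gen}(i), it suffices to bound the codimension of the corresponding sets of stable bundles $V$. We do this on an \'etale cover of $U_C(r,d-rn)$ with a universal bundle.

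First fix any bundle $A$ of rank $a$ and degree $e$. Let $X_A$ be the scheme of pairs $(V,i)$, where $i\colon A\to V$ is an injective map of sheaves. Its tangent space at $(V,i)$ fits in the exact sequence
$$0\to H^0(A^\vee\otimes V)\to T_{(V,i)}X_A\to H^1(\End V)\to H^1(A^\vee\otimes V).$$
The last arrow is surjective, because $V^\vee\to A^\vee$ is generically surjective. Therefore
\begin{equation}\label{eq:XA}
\dim X_A\leq D+\chi(A^\vee\otimes V)=D-re-ax.
\end{equation}

(a) Take $A=\Oc_C^{\,k}$ in \eqref{eq:XA}. The non-empty fibres of $(V,i)\mapsto V$ have dimension at least $k^2$, so the image has codimension at least $k(k+x)$.

(b) Let $P$ be the locally closed subset of the Quot-scheme consisting of the locally free quotients $\Oc_C^{\,a+1}\to A_t$ of the given type. By \eqref{eq:seq2}, such a quotient is determined by $[M]\in W^{h-1}_e(C)$ and a point of $\Pp(H^0(M)^{\oplus(a+1)})$. Hence
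$$\dim P\leq w+(a+1)h-1.$$
By \eqref{eq:XA}, the triples $(t,V,i\colon A_t\hookrightarrow V)$ form a family of dimension at most $\dim P+D-re-ax$.

Suppose $V$ contains a subsheaf $A$ of the given type. Each general $(a+1)$-tuple of sections of $A$ defines such a triple, and the tuple is recovered from the triple. So the non-empty fibres of $(t,V,i)\mapsto V$ have dimension at least $(a+1)k$. The image then has dimension at most $D-\Delta(A)-ax$.

(c) Fix $A$ and $A'$. Let $X_{A,A'}$ be the scheme of triples $(V,i,i')$, with $i\colon A\to V$ and $i'\colon A'\to V'$ injective.

\begin{claim}\label{cl:two}
$\dim X_{A,A'}\leq D-r(e+e')-(a-a')x+h^0(A\otimes A')$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:two}]
As above, the tangent space at $(V,i,i')$ has dimension
$$D+\chi(A^\vee\otimes V)+\chi(A'^\vee\otimes V')+\kappa=D-r(e+e')-(a-a')x+\kappa,$$
where $\kappa$ is the dimension of the cokernel of
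$$H^1(\End V)\to H^1(A^\vee\otimes V)\oplus H^1(A'^\vee\otimes V').$$
By Serre duality, $\kappa$ is the dimension of the intersection of $H^0(A\otimes V')$ and $H^0(V\otimes A')$ inside $H^0(V\otimes V')$.

If $V/A$ is locally free, then $(V/A)\otimes A'\to(V/A)\otimes V'$ is injective. Hence $(A\otimes V')\cap(V\otimes A')=A\otimes A'$ and $\kappa=h^0(A\otimes A')$. This proves the bound on the open set where $A$ is saturated in $V$, and global generation has not been used.

Now consider the locus where the saturation $\overline A$ of $A$ has degree $e+\ell$. The subsheaf $\overline A^{\,\vee}\subset A^\vee$ varies in a Quot-scheme of dimension $a\ell$. Moreover $h^0(\overline A\otimes A')\leq h^0(A\otimes A')+a'\ell$. Applying the saturated case to $\overline A$, we get the required bound plus $(a+a'-r)\ell$, and this term is not positive.
\end{proof}

Finally, let $(A,A')$ vary in the subset of $P\times P'$ where $h^0(A\otimes A')$ takes a given value. As in (b), the non-empty fibres of the projection to $V$ have dimension at least $(a+1)k+(a'+1)k'$. So the image has codimension at least the left-hand side of the inequality in (c). If it contains a twist of a general $\Ff$, this codimension is at most $g$.
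\end{proof}

\section{Brill-Noether's theorem for $W^p_n(\Ff)$}\label{S:BN}

\subsection{The criterion}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $C$ be any smooth, projective curve of genus $g\geq2$, and let $r\geq2$ and $p\geq1$. Consider the following statements.
\begin{enumerate}[{\rm(i)}]
\item For every $d$ and general $[\Ff]\in U_C(r,d)$, the locus $W^q_n(\Ff)$ has the expected dimension for all $n$ and all $q\leq p$.
\item $\dim W^q_e(C)\leq\rho(g,q,re)$ for all $e\geq1$ and $1\leq q\leq p$.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)}. They are equivalent if $p\leq r$, and for every $p$ if $g<(r+1)(r+2)$.

More precisely, assume {\rm(ii)} for $p=r$, and let $\Ff$ be general. Then $W^q_n(\Ff)$ has the expected dimension for all $q$ and $n$, except possibly when $q+1$ and $q+1+x$ both lie in the interval $[\,r+2,\ g/(r+1)\,]$.
\end{theorem}

\begin{proof}
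\emph{Necessity.} Take $d=(r-1)(g-1)$. Then $\tau^0_0=0$, so by Theorem \ref{thm:known}(i) there is a line bundle $N_0\subset\Ff$ of degree zero. Every line bundle $A$ is a subsheaf of $\Ff\otimes N_0^\vee\otimes A$. Thus $A\mapsto N_0\otimes A^\vee$ defines an embedding
\begin{equation}\label{eq:emb}
W^q_e(C)\hookrightarrow W^q_{-e}(\Ff).
\end{equation}
For $n=-e$ one has $x=g-1-re$, hence $\tau^q_{-e}=\rho(g,q,re)$. So (i) implies (ii).

\medskip
\emph{Sufficiency for $p\leq r$.} Assume (ii). For an integer $k\geq1$ with $l:=k+x\geq1$, put
$$Y:=\{[N]\in\Pic^n(C)\;|\;h^0(V)=k\}.$$
By Lemma \ref{lem:gen}(ii), it suffices to prove that
\begin{equation}\label{eq:goal}
\dim Y\leq g-kl\qquad\text{whenever }\min\{k,l\}\leq p+1.
\end{equation}
Replacing $\Ff$ by $\omega_C\otimes\Ff^\vee$ and $N$ by $N^\vee$ interchanges $k$ and $l$. We may therefore assume
$$x\geq0,\qquad k\leq p+1\leq r+1.$$
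Let $A\subset V$ be the subsheaf generated by $H^0(V)$, so that $h^0(A)=k$. The part of $Y$ where $A$ is trivial satisfies \eqref{eq:goal} by Proposition \ref{prop:count}(a). We divide the rest of $Y$ into finitely many strata according to the type of $A$.

Consider a non-empty stratum with $a=1$. Here $[A]\in W^{k-1}_e(C)$ and $[N\otimes A]\in W^0_{n+e}(\Ff)$. By Proposition \ref{prop:count}(a), the latter locus has dimension at most $y:=g-1-x-re$; in particular $y\geq0$. By (ii), the dimension of the stratum is at most
$$\rho(g,k-1,re)+y\leq\rho(g,k-1,re)+ky=g-kl.$$

Suppose now that a non-empty stratum with $a\geq2$ has dimension greater than $g-kl$. Put $\Delta:=\Delta(A)$. Proposition \ref{prop:count}(b) gives
\begin{equation}\label{eq:bad}
\Delta+ax\leq g\qquad\text{and}\qquad\Delta<k^2+bx.
\end{equation}
Note that $b\leq r-1$, and that $b=1$ if $a=r$. We shall derive a contradiction.

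\begin{claim}\label{cl:special}
The line bundle $M=\det A$ is special.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:special}]
Assume the contrary. If $a<r$, then $\Delta>g$ by \eqref{eq:nonsp}, against the first inequality in \eqref{eq:bad}. If $a=r$, then
$$g+1+j=e\leq\deg V=r(g-1)-x.$$
So \eqref{eq:nonsp} gives $\Delta=(r-1)g+r-j+r^2\geq(r+1)^2+x$, against the second one.
\end{proof}

\begin{claim}\label{cl:ar}
One has $a=r$ and $j\geq1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:ar}]
Otherwise $(a+1)j\leq rj$, so
\begin{equation}\label{eq:low}
\Delta\geq re-rj-w+a^2.
\end{equation}
Put $\epsilon:=\min\{w,b\}$. Since $b+1\leq r$, Lemma \ref{lem:num} with $q=b$ and $u=j$ gives $\Delta\geq r\gamma_b+a^2-\epsilon$. By (ii) we have $\rho(g,b,r\gamma_b)\geq0$, i.e.\ $(b+1)r\gamma_b\geq bg+b(b+1)$. Hence
$$(b+1)\Delta\geq bg+(b+1)(a^2+b-\epsilon).$$
Using both inequalities in \eqref{eq:bad}, we obtain
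$$k^2+bx>\Delta\geq abx+(b+1)(a^2+b-\epsilon).$$
Now $k^2-(b+1)a^2=b^2-ab(a-2)\leq b^2$. Therefore
$$bx\leq(a-1)bx<b^2-(b+1)(b-\epsilon)=b\epsilon+\epsilon-b\leq bw,$$
so that $x<w$.

On the other hand, \eqref{eq:martens} reads $e\geq2(b+j)+w$. Together with \eqref{eq:low}, this gives $\Delta\geq2rb+(r-1)w+a^2$. Since $r\geq a+b-1$ and $r-1\geq b$,
$$bx>\Delta-k^2\geq2b(a+b-1)+bw-2ab-b^2=b(b-2+w).$$
Thus $x\geq b-1+w\geq w$, a contradiction.
\end{proof}

We are left with $a=r$, $b=1$, $k=r+1$ and $h=j+2\geq3$. In particular $p=r\geq2$. We have $e\geq\gamma_2+j-1$ by Lemma \ref{lem:num}, and $e\geq2j+2+w$ by \eqref{eq:martens}. Adding $r-1$ times the first inequality to the second, we find
$$\Delta\geq(r-1)(\gamma_2-1)+r^2+2.$$
By \eqref{eq:bad}, $x\geq\Delta-r(r+2)$. Consequently
$$g\geq\Delta+rx\geq(r+1)\Delta-r^2(r+2)\geq(r^2-1)(\gamma_2-2)+2r+1.$$
But (ii) gives $\rho(g,2,r\gamma_2)\geq0$, i.e.\ $g\leq\frac32r(\gamma_2-2)+3r-3$. Comparing the two bounds,
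$$(r-2)\bigl(r+\tfrac12\bigr)(\gamma_2-2)\leq r-4.$$
The left-hand side is at least $r-2$, because $\gamma_2\geq3$. This contradiction proves \eqref{eq:goal}.

\medskip
\emph{The remaining assertions.} Assume (ii) for $p=r$. In view of \eqref{eq:goal} and Lemma \ref{lem:gen}(ii), we need only consider $k,l\geq r+2$ and $Y\neq\emptyset$. Let $\Ff_1\subset\Ff$ be obtained by taking $k-r-1$ times a general subsheaf of colength one. Then $\Ff_1$ is general, and $Y\subset W^r_n(\Ff_1)$. By what we have proved, this locus has dimension at most $g-(r+1)l$. Hence $(r+1)l\leq g$, and by duality $(r+1)k\leq g$. If $g<(r+1)(r+2)$, this case does not occur.
\end{proof}

\begin{corollary}\label{cor:all}
Statement {\rm(i)} of Theorem \ref{thm:main} holds for all $p$ and all curves of genus $g$ if and only if $g\leq4r-2$.
\end{corollary}

\begin{proof}
For a hyperelliptic curve, (ii) requires $0\leq\rho(g,1,2r)=4r-2-g$. Conversely, let $g\leq4r-2$. Then $g<(r+1)(r+2)$, so it suffices to check (ii). Let $w=\dim W^q_e(C)\geq0$. If $g-e+q\leq0$, then $\rho(g,q,re)\geq g$. Otherwise $e\geq2q+w$, and
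$$\rho(g,q,re)=(q+1)re-q(g+q+1)\geq w+q(q-1)(2r-1)\geq w.\qedhere$$
\end{proof}

\subsection{The dimension of $W^1_n(\Ff)$}

Put $\eta:=\dim W^1_\gamma(C)$. By Theorem \ref{thm:known}(iii), $\eta\in\{0,1\}$ and
\begin{equation}\label{eq:pencils}
\dim W^1_e(C)\leq\eta+2(e-\gamma)\qquad\text{for } e\geq\gamma.
\end{equation}
Since $\rho(g,1,re)=2re-g-2$, condition (ii) of Theorem \ref{thm:main} for $p=1$ reduces to the single inequality
\begin{equation}\label{eq:gon}
g+\eta\leq2r\gamma-2.
\end{equation}
Whether or not it holds, the dimension can be computed. For $x\leq-2$ one has $W^1_n(\Ff)=\Pic^n(C)$, so we assume $x\geq-1$.

\begin{theorem}\label{thm:W1}
Let $C$ be any smooth, projective curve of genus $g\geq2$, and let $[\Ff]\in U_C(r,d)$ be general. Assume $x\geq-1$ and put $y:=g-1-x-r\gamma$.
\begin{enumerate}[{\rm(a)}]
\item If $y<0$, then $W^1_n(\Ff)$ has the expected dimension.
\item If $y\geq0$, then $\dim W^1_n(\Ff)=\max\{\tau^1_n,\ y+\eta\}$.
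\end{enumerate}
\end{theorem}

For $r=2$, one has $\tau^1_n=2d-4n-3g$ and $y=d-2n-g+1-2\gamma$.

\begin{proof}
For the upper bound, Lemma \ref{lem:gen}(ii) allows us to assume $h^0(V)=2$. The sections of $V$ generate either $\Oc_C^{\,2}$ or a line bundle $[A]\in W^1_e(C)$. The first case contributes dimension at most $\tau^1_n$, by Proposition \ref{prop:count}(a). In the second case $[N\otimes A]\in W^0_{n+e}(\Ff)$, and this locus has dimension at most $y-r(e-\gamma)$. So this case requires $y\geq0$, and by \eqref{eq:pencils} it contributes dimension at most $y+\eta$.

Now let $y\geq0$. Then $X:=W^0_{n+\gamma}(\Ff)$ has pure dimension $y$, and $W^1_n(\Ff)$ contains the difference $X-W^1_\gamma(C)$. In view of Theorem \ref{thm:known}(i), it remains to show that $\dim(X-\Gamma)=y+1$ for any irreducible curve $\Gamma\subset W^1_\gamma(C)$.

If this fails, every component of $X$ is invariant under the non-zero abelian subvariety $B\subset\Pic^0(C)$ generated by $\Gamma-\Gamma$. The class of $X$ is then pulled back from the quotient by $B$. Viewed as an invariant differential form, it is killed by contraction with any vector tangent to $B$. But Porteous' formula gives $[X]=r^c\theta^c/c!$, where $\theta$ is the theta class and $c=g-y$. Since $1\leq c\leq g$ and $\theta$ is non-degenerate, the contraction of $\theta^c$ with a non-zero vector never vanishes.
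\end{proof}

\begin{remark}
For $p\geq2$ the criterion involves more than pencils. A smooth plane curve of degree $9$ has $g=28$ and $\gamma=8$, so it satisfies \eqref{eq:gon} for $r=2$. All the loci $W^1_n(\Ff)$ of a general rank-two bundle then have the expected dimension. However $\rho(28,2,18)=-8$. So, by \eqref{eq:emb}, $W^2_{-9}(\Ff)$ is not empty for $d=27$, although $\tau^2_{-9}<0$.
\end{remark}

\section{The Petri map}\label{S:Petri}

\begin{definition}
Let $p\geq1$. We say that $\Ff$ is \emph{$p$-Petri} if, for every line bundle $N$ and every subspace $S\subset H^0(V)$ of dimension at most $p+1$, the map $\mu_N$ is injective on $S\otimes H^0(V')$. We put
$$\sigma_p(C):=\max_{1\leq q\leq p}\ \frac{q(g+q+1)}{(q+1)\gamma_q}.$$
\end{definition}

If $\Ff$ is $p$-Petri, then $W^p_n(\Ff)$ is smooth of the expected dimension away from $W^{p+1}_n(\Ff)$ (cf.\ \cite[\S\,3]{HHN}). The inequality $r\geq\sigma_p(C)$ means that $\rho(g,q,re)\geq0$ for every $g^q_e$ on $C$ with $1\leq q\leq p$.

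\begin{theorem}\label{thm:petri}
Let $C$ be any smooth, projective curve of genus $g\geq2$, and let $[\Ff]\in U_C(r,d)$ be general.
\begin{enumerate}[{\rm(a)}]
\item If $r<\sigma_p(C)$ and $d=(r-1)(g-1)$, then $\Ff$ is not $p$-Petri.
\item If $r\geq\sigma_p(C)+1$ and $p\leq r-1$, then $\Ff$ is $p$-Petri, for every $d$.
\item If $r\geq\sigma_{r-1}(C)+1$ and $g\leq r^2+2r-1$, then $\mu_N$ is injective, for every $d$ and every $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:emb}, some $W^q_n(\Ff)$ with $q\leq p$ and $\tau^q_n<0$ is not empty. At one of its points, choose $S$ of dimension $q+1$. Then $S\otimes H^0(V')$ has dimension greater than $g$.

(b) Suppose the kernel of $\mu_N$ contains $\sum_{i=1}^m s_i\otimes t_i$, where $1\leq m\leq p+1\leq r$ and both the $s_i$ and the $t_i$ are linearly independent. By Lemma \ref{lem:gen}(iii), this sum vanishes as a section of $V\otimes V'$. Let $A\subset V$ and $A'\subset V'$ be generated by the $s_i$ and by the $t_i$ respectively. We get a complex
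\begin{equation}\label{eq:monad}
0\to A'^\vee\to\Oc_C^{\,m}\to A\to0,
\end{equation}
in which the first map is the inclusion of a subbundle and the second is surjective. Hence $s:=a+a'\leq m\leq\min\{k,k'\}$. In particular, $A$ and $A'$ are non-trivial.

A map $A\to\Oc_C$ sends the $s_i$ to constants $\lambda_i$ with $\sum\lambda_it_i=0$, so it is zero. The same holds for $A'$. By \eqref{eq:h}, both $h$ and $h'$ are at least $\max\{a,a'\}+1$.

By symmetry we may assume $a\leq a'$. Put
$$q:=a'\leq p,\qquad u:=h-q-1\geq0,\qquad u':=h'-q-1\geq0.$$
Proposition \ref{prop:count}(b), applied to $\Ff$ and to $\omega_C\otimes\Ff^\vee$, gives
\begin{equation}\label{eq:one}
\Delta(A)+ax\leq g,\qquad\Delta(A')-qx\leq g.
\end{equation}
Add $q-a$ times the first inequality to $a$ times the inequality of Proposition \ref{prop:count}(c). This eliminates $x$:
\begin{equation}\label{eq:T}
q\Delta(A)+a\Delta(A')-a\,h^0(A\otimes A')\leq qg.
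\end{equation}
Using \eqref{eq:seq1} first for $A'$ and then for $A$, and the fact that $M$ is effective, we have
$$h^0(A\otimes A')\leq(q-1)k+(a-1)h'+h^0(M\otimes M')\leq(q-1)k+ah'+e.$$
Substitute this in \eqref{eq:T}. The coefficients of $k$ and $k'$ on the left are then $s$ and $a(q+1)$. They are positive, so we may replace $k$ and $k'$ by $s$. The result is $\Sigma+a^2-aq^2\leq qg$, where
$$\Sigma:=\bigl[(qr-a)e-q(a+1)u-qw\bigr]+a\bigl[re'-(s+1)u'-w'\bigr].$$
The hypothesis $r-1\geq\sigma_p(C)$ gives $qg\leq(q+1)(r-1)\gamma_q-q(q+1)$. Therefore
\begin{equation}\label{eq:R}
R:=\Sigma-(q+1)(r-1)\gamma_q+q^2<aq^2-q.
\end{equation}

\emph{Case $s<r$.} Here $qr-a\geq q(r-1)\geq q(q+1)\geq q(a+1)$ and $r\geq s+1$. So Lemma \ref{lem:num} applies to both brackets, and $\Sigma\geq(sr-a)\gamma_q-q^2-aq$. It follows that
$$R\geq\bigl[(a-1)(r-1)+q\bigr]\gamma_q-aq\geq aq(\gamma_q-1)\geq aq^2,$$
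contradicting \eqref{eq:R}.

\emph{Case $s=r$.} Now $m=s$, so \eqref{eq:monad} is exact and $M\cong M'$. Thus $e=e'$, $u=u'$ and $w=w'$.

If $r=2$, then $A\cong A'$ is a line bundle with at least two sections, contained in both $V$ and $V'$. The bound for $W^0$ in Proposition \ref{prop:count}(a) gives $g-1\mp x-2e\geq0$ for both signs. Hence $2\gamma\leq g-1$, whereas the hypothesis says that $2\gamma\geq g+2$.

Let $r\geq3$, so that $q\geq2$. By \eqref{eq:one}, one of $\Delta(A)$, $\Delta(A')$ is at most $g$. By \eqref{eq:nonsp}, $M$ is therefore special, and \eqref{eq:martens} gives $ae\geq a(2q+2u+w)$. Hence
\begin{align*}
\Sigma&=(r^2-a)e-(aq+ar+r)u-rw\\
&\geq(r^2-2a)e-(aq+ar+r-2a)u-qw+2aq.
\end{align*}
We have $r^2-(aq+ar+r)=q^2-r\geq0$ and $r^2-2a\geq q(q+1)$. So Lemma \ref{lem:num} yields $\Sigma\geq(r^2-2a)\gamma_q-q^2$. Then
$$R\geq(aq+a^2-3a+1)\gamma_q\geq(aq-1)q,$$
again contradicting \eqref{eq:R}.

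(c) By (b), every non-zero tensor in $\ker\mu_N$ has rank at least $r+1$. If there is one, we can choose subspaces $S\subset H^0(V)$ and $S'\subset H^0(V')$ of dimension $r+1$. The kernel of $\mu_N$ on $S\otimes S'$ has dimension at least $(r+1)^2-g\geq2$. It therefore contains a non-zero tensor with vanishing determinant. This tensor has rank at most $r$, which is impossible.
\end{proof}

For $r=2$ and $p=1$, part (b) applies to every curve of maximal gonality, whether or not it is a Petri curve. On Petri curves, no restriction on $p$ or $g$ is needed (compare \cite[Th\'eor\`eme 1.2]{Hir} and \cite{Te}).

\begin{proposition}\label{prop:petri}
Let $C$ be a Petri curve and let $[\Ff]\in U_C(r,d)$ be general. Then $\mu_N$ is injective for every line bundle $N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gen}(iii), it suffices to treat $\widetilde\mu_V$. Its kernel is the space of sections of $V\boxtimes V'$ on $C\times C$ which vanish on the diagonal, so its dimension is upper semicontinuous. Since $\Pic^n(C)$ is proper, it is enough to find one bundle $\Ff_0$ of rank $r$ and degree $d$, possibly unstable, such that $\widetilde\mu$ is injective for all its twists.

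Fix $z\in C$, and let $\Ff_0$ be a direct sum of copies of $\Oc_C(cz)$ and $\Oc_C((c+1)z)$, where $c=\lfloor d/r\rfloor$. For a twist of $\Ff_0$, the map $\widetilde\mu$ is a direct sum of multiplication maps
$$H^0(L_1)\otimes H^0(\omega_C\otimes L_2^\vee)\to H^0(\omega_C\otimes L_1\otimes L_2^\vee),$$
where $L_1$ is one of $L_2(-z)$, $L_2$, $L_2(z)$. In the first two cases this is a restriction of the classical Petri map of $L_2$. In the third case, Riemann-Roch shows that either $H^0(L_1)=H^0(L_2)$ or $H^0(\omega_C\otimes L_2^\vee)=H^0(\omega_C\otimes L_1^\vee)$. The map is then the classical Petri map of $L_2$ or of $L_1$. In all cases it is injective.
\end{proof}

\begin{remark}\label{rem:open}
It is natural to ask whether (i) and (ii) in Theorem \ref{thm:main} are equivalent without restrictions. By Theorem \ref{thm:main} and Proposition \ref{prop:petri}, a counterexample would need a non-Petri curve and twists $V$ with both $h^0(V)$ and $h^1(V)$ between $r+2$ and $g/(r+1)$. In rank two this requires $g\geq12$. Our estimates do not settle this range.
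\end{remark}

\end{document}
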